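\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}

\title{Rigidity of circular spherical divisors via the adjoint class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Li, Mak and Min that a symplectically embeddable circular spherical divisor $D$ with $b^+(D)\ge 1$ is anti-canonical and rigid. The proof needs no classification of divisors and has no cases. We represent the adjoint class $K+[D]$ by a pseudo-holomorphic curve disjoint from $D$, and observe that this curve is either empty or contains an exceptional sphere. The same argument confirms their conjecture on cycles of $(-2)$-spheres in rational surfaces.
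\end{abstract}

\tableofcontents

\section{Introduction}

Rational surfaces with an anti-canonical cycle of rational curves were studied by Looijenga (\cite{Lo81}) in connection with cusp singularities, and later by Gross, Hacking and Keel (\cite{GHK}) in connection with mirror symmetry. Their symplectic counterparts were introduced by Li and Mak in \cite{LM16}. The components of such a cycle are symplectic spheres, and one can ask to what extent their self-intersection numbers alone force the cycle to be anti-canonical.

\begin{question}\label{question}
When must a cycle of symplectic spheres in a closed symplectic 4-manifold be Poincar\'e dual to the first Chern class?
\end{question}

Li, Mak and Min showed in \cite{LMM} that this happens as soon as the intersection matrix of the cycle has a positive eigenvalue and the complement is minimal. They reached this conclusion by classifying the cycles first. Here we prove it directly.

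\subsection{Embeddability and rigidity}

We use the terminology of \cite{LMM}. All manifolds are connected. A \textbf{circular spherical divisor} $D=C_1\cup\dots\cup C_r$, $r\ge 2$, is a configuration of embedded oriented spheres in an oriented 4-manifold, meeting positively and transversally with no triple points, whose dual graph is a cycle. Thus each component meets the rest of $D$ in exactly two points. As an abstract configuration, $D$ is recorded by the cyclic sequence of integers $s_i=[C_i]^2$. We write $Q_D=([C_i]\cdot[C_j])$ for its intersection matrix, $b^+(D)$ for the number of positive eigenvalues of $Q_D$, and $[D]=\sum [C_i]$.

The divisor is \textbf{symplectic} in $(X,\omega)$ if $\omega$ is positive on every $C_i$. The intersections need not be $\omega$-orthogonal. If moreover $X$ is closed and $[D]$ is Poincar\'e dual to $c_1(X,\omega)$, then $(X,D,\omega)$ is a \textbf{symplectic Looijenga pair}. An \textbf{exceptional sphere} is an embedded symplectic sphere of square $-1$, and $X-D$ is \textbf{minimal} if it contains none. We call $X$ \textbf{rational} if it is diffeomorphic to $S^2\times S^2$ or to some $\CP^2\# l\overline{\CP}^2$. A circular spherical divisor is
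\begin{itemize}
\item \textbf{symplectically embeddable} if it occurs as a symplectic divisor in some closed $(X,\omega)$;
\item \textbf{rationally embeddable} if it does so with $X$ rational;
\item \textbf{anti-canonical} if it does so with $X$ rational and $(X,D,\omega)$ a symplectic Looijenga pair;
\item \textbf{rigid} if it is anti-canonical and each of its symplectic embeddings into a closed $(X,\omega)$ with minimal complement is a symplectic Looijenga pair.
\end{itemize}

Our goal is the main theorem of \cite{LMM}.

\begin{theorem}[Theorem 1.3 of \cite{LMM}]\label{thm:main}
Let $D$ be a circular spherical divisor with $b^+(D)\ge 1$. If $D$ has one of the four properties above, then it has all of them.
\end{theorem}

After blowing down, it is a consequence of the following statement about a single embedding.

\begin{theorem}\label{thm:embedding}
Let $D$ be a symplectic circular spherical divisor in a closed symplectic 4-manifold $(X,\omega)$. If $b^+(D)\ge 1$ and $X-D$ is minimal, then $X$ is rational and $(X,D,\omega)$ is a symplectic Looijenga pair.
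\end{theorem}

The idea is to treat $D$ as the support of a big and nef divisor $A$. The canonical class $K$ is negative on $A$, which gives $b^+(X)=1$, and the same fact on a double cover gives $b_1(X)=0$. Wall crossing then represents $K+[D]$ by a pseudo-holomorphic curve. This curve is orthogonal to $A$, so it avoids $D$ and its components have negative square. Unless it is empty, one of these components is an exceptional sphere.

The method also applies to the cycles $D_n=(-2,\dots,-2)$ of length $n\ge 2$, which have $b^+=0$.

\begin{prop}\label{prop:semidefinite}
If $D_n$ is rationally embeddable, then $n\le 9$.
\end{prop}

Anti-canonical embeddings of $D_n$ for $n\le 9$ are constructed in Proposition 4.3 of \cite{LMM}. So $D_n$ is rationally embeddable exactly when it is anti-canonical, as predicted by Conjecture 4.5 there.

\subsection{Relation to earlier work}

The only earlier proof of Theorem \ref{thm:main} that we know is the one in Sections 2 and 3 of \cite{LMM}. It uses toric blow-ups and blow-downs to reduce $D$, case by case, to one of six families, and then establishes rigidity family by family. That step draws on the classification results for symplectic fillings of Ohta--Ono (\cite{OO03}) and Golla--Lisca (\cite{GL}), on the relative Kodaira dimension of Li--Zhang (\cite{LZ}), and on the relative existence theorem of McDuff--Opshtein (\cite{MO}).

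We use none of these results and no lemma of \cite{LMM}. Our inputs are positivity of intersections, the adjunction inequality, and two standard theorems on closed symplectic 4-manifolds (Theorems \ref{thm:taubes} and \ref{thm:liu}), all of which already underlie the earlier proof. That proof does yield something more, namely an explicit list of the embeddable divisors up to toric equivalence (Theorem 1.4 of \cite{LMM}). We neither need nor reprove this list.

\begin{remark}
The individual ideas have precedents. On an algebraic surface, it is classical to find a member of $|K+D|$ by Riemann--Roch and then a $(-1)$-curve by the Hodge index theorem and adjunction (see \cite{Mi}). The symplectic adjoint class has been used for smooth surfaces in \cite{OO03}, \cite{Us} and \cite{LZ}, and for divisors by Li and Ning in \cite{LN}. In \cite{LMM} it appears, together with the light cone lemma, in the treatment of the divisors $(-1,-2)$ and $(-1,-3)$. Zhang (\cite{Zh}) exploits the fact that the genus of a class determines the Seiberg--Witten dimension of its negative, which is also the mechanism of Lemma \ref{lem:adjoint}. The coefficients of $A$ solve the positive GS criterion of \cite{LM19}. Finally, the covering argument in Lemma \ref{lem:betti} is modeled on weak Lefschetz theorems (\cite{No}), and finite covers were combined with Taubes' results in \cite{KMT}.
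\end{remark}

\section{Pseudo-holomorphic curves and the adjoint class}

Section \ref{sec:tools} states the results we quote, and Section \ref{sec:adjoint} applies them to a circular spherical divisor. Throughout, $(X,\omega)$ is a closed symplectic 4-manifold. We identify $H^2(X;\ZZ)$ with $H_2(X;\ZZ)$ and put $K=-c_1(X,\omega)$.

\subsection{Curves in dimension 4}\label{sec:tools}

Let $J$ be an $\omega$-tame almost complex structure. It is never assumed to be generic. By a \textbf{curve} we mean the image of a simple $J$-holomorphic map from a closed connected Riemann surface. Curves have positive $\omega$-area and the following properties (Section 2.6 and Appendix E of \cite{MS}).
\begin{itemize}
\item \emph{Positivity of intersections.} Distinct curves satisfy $[F]\cdot[F']\ge 0$, with equality exactly when they are disjoint.
\item \emph{Adjunction.} Every curve satisfies $[F]^2+K\cdot[F]\ge -2$, with equality exactly when it is an embedded sphere.
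\end{itemize}
In particular, for a curve $F$,
\begin{equation}\label{eq:exceptional}
[F]^2<0 \ \text{ and }\ K\cdot[F]<0 \quad\Longrightarrow\quad F \text{ is an exceptional sphere.}
\end{equation}

A class in $H_2(X;\ZZ)$ is \textbf{effective} if it equals $[F_1]+\dots+[F_m]$ for some curves $F_j$. Repetitions are allowed, and so is $m=0$.

\begin{theorem}[\cite{Ta94}, \cite{Ta00}, \cite{KM}, \cite{LL95}, \cite{LL99}]\label{thm:taubes}
The following hold for every $\omega$-tame $J$.
\begin{enumerate}[\indent $(1)$]
\item If $b^+(X)\ge 2$, then $K$ is effective.
\item If $b^+(X)=1$, $b_1(X)=0$ and $e\in H_2(X;\ZZ)$ satisfies $e\cdot(e-K)\ge 0$, then $e$ or $K-e$ is effective.
\end{enumerate}
\end{theorem}

In terms of the Seiberg--Witten invariant, taken in the symplectic chamber when $b^+=1$, these come from Taubes' formula $SW(K)=\pm1$ and the wall crossing formula $SW(e)\pm SW(K-e)=\pm 1$. A class with $SW\neq 0$ is effective for every tame $J$ by $SW=Gr$ and Gromov compactness. See Section 2.4 of \cite{Zh} for this formulation.

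\begin{theorem}[\cite{Liu}, \cite{OO96}]\label{thm:liu}
If $K\cdot[\omega]<0$, then $X$ is diffeomorphic to $\CP^2$ or an $S^2$-bundle over a closed oriented surface, blown up at finitely many (possibly zero) points. In particular, $X$ is rational if also $b_1(X)=0$.
\end{theorem}

\subsection{The adjoint class is effective}\label{sec:adjoint}

Let $D\subset(X,\omega)$ be a symplectic circular spherical divisor. The next lemma is standard (cf.\ \cite{GS}). We include a proof because the intersections are not assumed to be orthogonal.

\begin{lemma}\label{lem:J}
There is an $\omega$-tame $J$ for which every $C_i$ is a curve.
\end{lemma}

\begin{proof}
At a double point $p$, take linear symplectic coordinates $(x_1,x_2)$ and $(y_1,y_2)$ on the two tangent planes. After rotating each plane to diagonalize the mixed terms,
\[
\omega_p=dx_1\wedge dx_2+dy_1\wedge dy_2+a\,dx_1\wedge dy_1+b\,dx_2\wedge dy_2 .
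\]
The intersection is positive, so $ab<1$. A symplectic rescaling of the first plane replaces $(a,b)$ by $(ta,b/t)$, so we may assume $|a+b|<2$. The complex structure $J_p$ with coordinates $x_1+ix_2$ and $y_1+iy_2$ preserves both planes. It is tame, since for $v=(x,y)\ne0$
\[
\omega_p(v,J_pv)=|x|^2+|y|^2+(a+b)(x_2y_1-x_1y_2)>0 .
\]
Extend it near $p$ as a constant, in a chart where the two branches are coordinate planes. The tame complex structures on a symplectic vector space form a contractible set. So do those preserving a given symplectic plane $P$, as one sees by scaling to zero their off-diagonal block in $P\oplus P^{\omega}$. Hence $J$ extends first along $D$, preserving each $TC_i$, and then over $X$.
\end{proof}

We fix such a $J$ from now on, and denote the \textbf{adjoint class} by $L=K+[D]$. Adjunction gives $K\cdot[C_i]=-s_i-2$, while $[D]\cdot[C_i]=s_i+2$ because $D$ is a cycle. Therefore
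\begin{equation}\label{eq:orthogonal}
L\cdot[C_i]=0\ \text{ for all } i, \qquad\text{and so}\qquad L\cdot(L-K)=L\cdot[D]=0 .
\end{equation}

\begin{lemma}\label{lem:adjoint}
If $b^+(X)=1$ and $b_1(X)=0$, then $L$ is effective.
\end{lemma}

\begin{proof}
By \eqref{eq:orthogonal}, Theorem \ref{thm:taubes}(2) applies to $e=L$. The class $K-L=-[D]$ has negative area, so it is not effective.
\end{proof}

\section{Divisors with $b^+(D)\ge 1$}

This section proves Theorems \ref{thm:embedding} and \ref{thm:main}. In Sections \ref{sec:A} and \ref{sec:betti}, $D$ is any symplectic circular spherical divisor with $b^+(D)\ge1$ in a closed $(X,\omega)$. Minimality of the complement is first used in Section \ref{sec:rigid}.

\subsection{$D$ supports a big and nef class}\label{sec:A}

\begin{lemma}\label{lem:A}
There is a class $A=\sum z_i[C_i]\in H_2(X;\RR)$ such that
\begin{enumerate}[\indent $(1)$]
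\item $A^2>0$ and $A\cdot K<0$;
\item $A\cdot[F]\ge0$ for every curve $F$, with equality only if $F\cap D=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda>0$ be the largest eigenvalue of $Q_D$. For large $c$ the matrix $Q_D+cI$ has non-negative entries, and it is irreducible since $D$ is connected. By the Perron--Frobenius theorem, $Q_Dz=\lambda z$ for a vector $z$ with all $z_i>0$. The resulting class $A$ satisfies $A\cdot[C_i]=\lambda z_i>0$ for all $i$. Hence $A^2>0$, and $A\cdot K=-A\cdot[D]<0$ by \eqref{eq:orthogonal}. This also proves (2) for the components of $D$. For any other curve, (2) is positivity of intersections.
\end{proof}

\subsection{The ambient manifold has $b^+=1$ and $b_1=0$}\label{sec:betti}

\begin{lemma}\label{lem:betti}
We have $b^+(X)=1$ and $b_1(X)=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:A}, $A$ is non-negative on effective classes and negative on $K$. So $K$ is not effective, and $b^+(X)=1$ by Theorem \ref{thm:taubes}(1).

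Since $X$ is almost complex, $1-b_1(X)+b^+(X)$ is even, and thus $b_1(X)$ is even. Suppose $b_1(X)\ge2$. Then the restriction map
\[
H^1(X;\ZZ/2)\longrightarrow H^1(D;\ZZ/2)\cong\ZZ/2
\]
has a non-zero element in its kernel. This element defines a connected double cover $\pi:\widetilde X\to X$ which is trivial over $D$. So $(\widetilde X,\pi^*\omega)$ contains two disjoint symplectic copies of $D$, each with intersection matrix $Q_D$, and $b^+(\widetilde X)\ge 2$. But the first paragraph, applied to one of the copies, gives $b^+(\widetilde X)=1$. Hence $b_1(X)=0$.
\end{proof}

\subsection{Symplectically embeddable $D$ is rigid}\label{sec:rigid}

\begin{proof}[Proof of Theorem \ref{thm:embedding}]
By Lemmas \ref{lem:betti} and \ref{lem:adjoint}, we can write
\[
L=[F_1]+\dots+[F_m]
\]
for some curves $F_j$. We have $A\cdot L=0$ by \eqref{eq:orthogonal}. So Lemma \ref{lem:A}(2) shows that each $F_j$ is orthogonal to $A$ and disjoint from $D$.

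Suppose $m\ge1$. Then $L$ and the $[F_j]$ have positive area, so they are non-zero elements of $A^\perp\subset H_2(X;\RR)$. This subspace is negative definite, because $A^2>0$ and $b^+(X)=1$. Thus $L^2<0$ and $[F_j]^2<0$ for all $j$. By \eqref{eq:orthogonal},
\[
\sum_j K\cdot[F_j]=K\cdot L=L^2<0 ,
\]
so $K\cdot[F_j]<0$ for some $j$. By \eqref{eq:exceptional}, this $F_j$ is an exceptional sphere in $X-D$, contrary to minimality.

Therefore $m=0$, that is, $[D]=-K$ in $H_2(X;\ZZ)$. Now $K\cdot[\omega]<0$ and $b_1(X)=0$, so $X$ is rational by Theorem \ref{thm:liu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each of the four properties implies the preceding one by definition, so it is enough to show that a symplectically embeddable $D$ is rigid. Take a symplectic embedding of $D$ into a closed 4-manifold. Blowing down an exceptional sphere in the complement leaves a neighborhood of $D$ unchanged and lowers $b_2$ by one. After finitely many blow-downs the complement is minimal, and Theorem \ref{thm:embedding} shows that $D$ is anti-canonical. The same theorem applies to every other embedding with minimal complement, so $D$ is rigid.
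\end{proof}

\begin{remark}
Theorem \ref{thm:main} is unchanged if minimality is defined by smoothly embedded $(-1)$-spheres. Indeed, when $[D]=-K$, every closed oriented surface $S\subset X-D$ has $[S]^2\equiv K\cdot[S]=0 \pmod 2$. So Theorem \ref{thm:embedding} shows that the two notions of minimality agree for $X-D$.
\end{remark}

\section{Cycles of $(-2)$-spheres}

This section is not needed for Theorem \ref{thm:main}. We repeat the argument of Section \ref{sec:rigid}, with $[D]$ in the role of $A$.

\begin{proof}[Proof of Proposition \ref{prop:semidefinite}]
Let $D=D_n$ be symplectic in a rational $(X,\omega)$. Blowing down preserves $b^+(X)=1$ and $b_1(X)=0$, which is all we use, so we may assume that $X-D$ is minimal. Here $[D]\cdot[C_i]=K\cdot[C_i]=0$ for all $i$. Thus $[D]$ is a class of square zero and positive area which is non-negative on all curves. Since $b^+(X)=1$, the hyperplane $[D]^\perp\subset H_2(X;\RR)$ is negative semi-definite, and its only null vectors are the multiples of $[D]$.

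Write $L=\sum[F_j]$ by Lemma \ref{lem:adjoint}. As $[D]\cdot L=0$, every $[F_j]$ lies in $[D]^\perp$. Suppose $K\cdot[F_j]<0$ for some $j$. Then $F_j$ is not a component of $D$, so it is disjoint from $D$. Also $[F_j]$ is not a multiple of $[D]$, so $[F_j]^2<0$. By \eqref{eq:exceptional} this contradicts minimality. Hence
\[
10-b_2(X)=2\chi(X)+3\sigma(X)=K^2=K\cdot L\ge0 .
\]
The chain $C_1,\dots,C_{n-1}$ has negative definite intersection matrix. So its classes, together with the non-zero null class $[D]$, are $n$ independent elements of $[D]^\perp$. It follows that $n\le b_2(X)-1\le 9$.
\end{proof}

\end{document}
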